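\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\bdy}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ep}{\varepsilon}
\newcommand{\ccL}{{\mathbf c_{\mathrm L}}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{Uniqueness and non-uniqueness for couplings of\\ supercritical Liouville quantum gravity with CLE}
\author{Claude}
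\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ang and Gwynne coupled the Liouville quantum gravity (LQG) disk of central charge $\ccL\in(1,25)$ with CLE$_4$ so that the loops enclose conditionally independent LQG disks. They suggested that this coupling may be unique, and that it has no analog for CLE$_\kappa$ with $\kappa\neq4$. We show that it is not unique: it belongs to a continuum of mutually singular couplings. All of these satisfy a stronger Markov property, in which the surface inside each loop is resampled given everything outside it. We prove that this stronger property forces $\kappa=4$. We also prove that every conformally invariant coupling with this property arises from a critical LQG disk and level loops of an independent Gaussian free field. Among these, the Ang--Gwynne coupling is the only one whose heights lie in $[-\pi,\pi]$, and the constant $\pi$ is optimal.
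\end{abstract}

\tableofcontents

\section{Introduction}

Liouville quantum gravity (LQG) is a theory of random surfaces indexed by a central charge $\ccL=1+6Q^2$, $Q>0$. An \textbf{LQG surface} is a domain carrying a generalized function $\Phi$, modulo the relation $\sim_Q$ which identifies $\Phi$ with
\[
f^*\Phi:=\Phi\circ f+Q\log|f'|
\]
for conformal maps $f$. Marked points, loops and measures are transported by $f$. When $\ccL\ge25$, suitable independent SLE curves or conformal loop ensembles (CLE) cut an LQG surface into pieces which are independent given their boundary lengths~\cite{zipper,MSW22,HP,AGcrit}.

Ang and Gwynne~\cite{AG} found the first result of this kind in the \textbf{supercritical} phase $\ccL\in(1,25)$. Throughout the paper we fix such a $\ccL$ and set
\[
a=Q/2\in(0,1),\qquad b=\sqrt{1-a^2}.
\]
Their \textbf{supercritical LQG disk} is $(\D,\Phi)/{\sim_Q}$, where
\begin{equation}\label{eq-disk}
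\Phi=a\Phi_2+b\Psi ,
\end{equation}
$\Phi_2$ is a critical ($Q=2$) LQG disk, and $\Psi$ is an independent zero-boundary Gaussian free field (GFF). Its boundary length measure is that of $\Phi_2$, so adding $a\log L$ to $\Phi$ multiplies lengths by $L$. A singly marked disk has a root sampled from this measure. We write $U_\ell$ for the region enclosed by a loop $\ell$. All CLEs are non-nested.

\begin{thm}[{\cite[Theorem 1.2]{AG}}]\label{thm-AG}
The unit boundary length supercritical LQG disk $\Phi$ can be coupled with a CLE$_4$ $\Gamma$ so that, given their boundary lengths, the surfaces $(U_\ell,\Phi)/{\sim_Q}$ for $\ell\in\Gamma$ are independent supercritical LQG disks. Moreover, $\Gamma$ is not independent of $\Phi$ and is not a function of $\Phi$.
\end{thm}

In their construction $\Gamma$ is the family of level loops of $\Psi$ with heights $\pm\pi$. Shortly after the theorem they raise two questions: is the coupling unique in law, and is there such a coupling for any $\kappa\neq4$? They lean toward uniqueness and toward non-existence. We answer the first question in the negative and find the uniqueness statement which does hold. We answer the second for couplings of conformal welding type.

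\subsection{Main results}

A \textbf{loop ensemble} is a countable collection of disjoint, non-nested simple loops in $\D$ which together surround Lebesgue-a.e.\ point. Let $\Gamma$ be a loop ensemble coupled with a unit boundary length supercritical disk $\Phi$. Suppose that each $(U_\ell,\Phi)$ has a boundary length measure $\nu_\ell$, with total mass $L_\ell\in(0,\infty)$. For $x\in\ell$, define the inner and outer surfaces
\[
I_{\ell,x}=(U_\ell,\Phi-a\log L_\ell,x)/{\sim_Q},\qquad O_{\ell,x}=(\D\setminus\ol U_\ell,\Phi,x)/{\sim_Q}.
\]
We regard $O_{\ell,x}$ as decorated by the other loops, by $\nu_\ell$, and by the boundary values of $\Phi$ on $\bdy\D$.

\begin{defn}\label{def-welding}
The pair $(\Phi,\Gamma)$ is a \textbf{welding coupling} if for every measurable $G\ge0$,
\begin{equation}\label{eq-welding}
\E\sum_{\ell\in\Gamma}\int G(O_{\ell,x},I_{\ell,x})\frac{\nu_\ell(dx)}{L_\ell}
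=\E\sum_{\ell\in\Gamma}\int G(O_{\ell,x},I')\frac{\nu_\ell(dx)}{L_\ell},
\end{equation}
where $I'$ is an independent singly marked supercritical disk of unit boundary length.

The coupling is \textbf{conformally invariant} if the loop-decorated surface has an embedding in $\D$ with the following property. Write $\Phi$ as a zero-boundary GFF $h$ plus a harmonic function. Then $(h,\Gamma)$ is independent of the harmonic function, and its law is invariant under M\"obius automorphisms of $\D$. We call such an embedding a \textbf{product embedding}.
\end{defn}

In words, \eqref{eq-welding} says that each hole is filled by welding in an independent disk according to length. Theorem~\ref{thm-AG} conditions only on the lengths and the other inner surfaces. Here we also condition on how those surfaces are arranged, as one does for loop-decorated planar maps.

\begin{defn}\label{def-level}
A \textbf{level coupling} consists of a zero-boundary GFF $\Psi$, a loop ensemble $\Gamma$, and random \textbf{heights} $c_\ell\in\mathbb R$ such that, given $\Gamma$ and the heights, the fields $\Psi|_{U_\ell}-c_\ell$ are independent zero-boundary GFFs. If $\Phi_2$ is a unit boundary length critical disk independent of these objects, we say that $(a\Phi_2+b\Psi,\Gamma)$ is \textbf{induced} by the level coupling.
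\end{defn}

\begin{thm}[Non-uniqueness]\label{thm-family}
For each $s\in[0,\pi)$ there is a conformally invariant welding coupling of the supercritical LQG disk with CLE$_4$ which satisfies all of the conclusions of Theorem~\ref{thm-AG}. It is induced by a level coupling with $|c_\ell|\le\pi+2s$. The case $s=0$ is the coupling of~\cite{AG}. The laws of the loop-decorated surfaces for different values of $s$ are mutually singular.
\end{thm}

\begin{thm}[Only $\kappa=4$]\label{thm-kappa}
If $(\Phi,\Gamma)$ is a welding coupling and $\Gamma$ is a CLE$_\kappa$ with $\kappa\in(8/3,4]$, then $\kappa=4$.
\end{thm}

The next theorem says that the method of~\cite{AG} is the only way to produce conformally invariant welding couplings. It does not assume that $\Gamma$ is a CLE.

\begin{thm}[Structure of welding couplings]\label{thm-structure}
Let $(\Phi,\Gamma)$ be a product embedding of a conformally invariant welding coupling. Assume that a.s.\ each loop is conformally removable and has upper Minkowski dimension less than $2$, as is the case for CLE$_4$. Then, on an extension of the probability space, $(\Phi,\Gamma)$ is induced by a level coupling. The heights in any such representation are a.s.\ given by one measurable function of $(\Phi,\Gamma)$, which does not depend on the coupling.
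\end{thm}

\begin{cor}[Uniqueness]\label{cor-unique}
Let $(\Phi,\Gamma)$ be a product embedding of a conformally invariant welding coupling in which $\Gamma$ is a CLE$_\kappa$, $\kappa\in(8/3,4]$. The following are equivalent.
\begin{enumerate}[(i)]
\item The coupling is that of~\cite{AG}.
\item Almost surely, $|c_\ell|\le\pi$ for every loop.
\item For each $z\in\D$, the loop surrounding $z$ is independent of its height.
\end{enumerate}
\end{cor}

By Theorem~\ref{thm-family}, the constant $\pi$ in (ii) cannot be increased.

\begin{remark}
Theorem~\ref{thm-kappa} uses~\eqref{eq-welding}. We do not know whether $\kappa\neq4$ is excluded by the conclusions of Theorem~\ref{thm-AG} alone. We also do not claim that every level coupling induces a welding coupling. See Section~\ref{sec-open}.
\end{remark}

\subsection{Related work and outline}

The critical case of the conditional independence in Theorem~\ref{thm-AG} was proven in~\cite{AGcrit}, and was extended to the surfaces cut out by CLE$_4$ explorations by Kammerer~\cite{Kam}. In the subcritical phase, the analog of~\eqref{eq-welding} follows from work of Ang, Cai, Sun and Wu~\cite{ACSW}, building on~\cite{MSW22}. We reach $\gamma=2$ by a limit, following the strategy of~\cite{HP,AHPS,AGcrit}. The extra difficulty is to keep track of how the two sides of the loop are glued.

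Wang and Wu~\cite{WW} showed that CLE$_4$ has a level coupling other than the usual one. We use a different family, obtained by reflecting the GFF across a two-valued set~\cite{ASW,AS}, because its heights are bounded and we can verify~\eqref{eq-welding} for it.

Theorem~\ref{thm-kappa} rests on the Bessel process description of critical LQG at a boundary-typical point, which was used in~\cite{KMSreg} to show that the SLE$_4$ uniformizing map is not H\"older. Theorem~\ref{thm-structure} uses the action of circle diffeomorphisms on boundary fields, which was studied in connection with SLE welding by Baverez and Jego~\cite{BJ} and by Fan and Sung~\cite{FS}. The cancellation in its proof is in the spirit of the welding identity of Viklund and Wang~\cite{VW}.

Section~\ref{sec-prelim} collects the inputs. Sections~\ref{sec-family}, \ref{sec-kappa} and~\ref{sec-structure} prove Theorems~\ref{thm-family}, \ref{thm-kappa} and~\ref{thm-structure}, respectively. Sections~\ref{sec-kappa} and~\ref{sec-structure} do not rely on Section~\ref{sec-family}.

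\section{Preliminaries}\label{sec-prelim}

\subsection{The critical LQG disk}\label{sec-disk}

We write $(u,v)_\nabla=\frac1{2\pi}\int\nabla u\cdot\nabla v$ and normalize the GFF accordingly. For a distribution $X$ on $\bdy\D$, let $PX$ be its harmonic extension and $\ol X$ its mean. For critical and subcritical fields, $f^*$ is understood with the corresponding value of $Q$.

We will use random embeddings, so we fix conventions which are exactly covariant. A field $h$ on $\D$ \emph{has zero boundary values} if for Haar-a.e.\ M\"obius map $m$, each angular Fourier coefficient of $h\circ m$, smoothly averaged over the radii in $[1-2^{-n},1-2^{-n-1}]$, tends to $0$ as $n\to\infty$. Such fields form a M\"obius invariant linear space. It a.s.\ contains the zero-boundary GFF, and it contains no non-zero harmonic function. Hence a field has at most one \textbf{harmonic part}, and the harmonic part is linear and covariant. Likewise, we define LQG measures by their common value in Haar-a.e.\ embedding.

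The unit boundary length critical disk, in its \textbf{standard embedding} in the strip $\mathbb R\times(0,\pi)$, is defined as follows~\cite[Section 2.1]{AG}. Its average on $\{t\}\times(0,\pi)$ is $-\sqrt2R_t$, where $(R_t)_{t\ge0}$ and $(R_{-t})_{t\geq0}$ are independent three-dimensional Bessel processes from $0$. One adds the lateral part of an independent free-boundary GFF, and then the constant which makes the boundary length $1$. The point $+\infty$ is a root sampled from the length measure. The \textbf{three-point embedding} of a singly marked disk is the embedding in $\D$ with root $1$ in which the cube roots of unity divide the boundary into arcs of equal length.

For $\gamma<2$, let $Q_\gamma=2/\gamma+\gamma/2$. We rescale $\gamma$-LQG lengths by a constant so that, for a free-boundary GFF, they converge in probability to critical lengths as $\gamma\uparrow2$~\cite[Section 4.1]{APS}. By~\cite[Lemma 4.5]{AHPS}, the unit boundary length $\gamma$-LQG disk then converges in law to the critical one, jointly with its length measure and its area measure normalized to have mass one. This remains true in the three-point embedding, since the limiting length measure is non-atomic and has full support.

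Let $\Lambda$ be the law of $X_0+t$, where $X_0$ is the centered Gaussian field on $\bdy\D$ with covariance $-2\log|x-y|$ and $t$ is sampled from $e^{-2t}dt$. Let $\nu_X$ be the critical length measure of $X$. By translating $t$, we see that $\Lambda$ is the law of $X_1+\log L$ under $\Lambda_1(dX_1)\,L^{-3}dL$, for a $\sigma$-finite measure $\Lambda_1$ on fields of unit length. The following is the critical case of~\cite[Theorem 1.2]{AHS}.

\begin{lem}\label{lem-uniform}
Let $\Phi_2$ be a unit boundary length critical disk and let $m$ be sampled independently from Haar measure on the M\"obius automorphisms of $\D$. Up to a constant factor, $m^*\Phi_2$ has the law of $h+PX$, where $h$ is a zero-boundary GFF and $X$ is sampled independently from $\Lambda_1$. In particular, the zero-boundary and harmonic parts of the three-point embedding are independent.
\end{lem}
\begin{proof}
Let $\mathsf U_\gamma$ be the law of the Haar embedding of the unit length $\gamma$-LQG disk. By~\cite[Theorem 1.2]{AHS}, for $\gamma<2$ the law of $Y+\frac2\gamma\log L$ under $\mathsf U_\gamma(dY)L^{-2Q_\gamma/\gamma-1}dL$ is a multiple of the law of $h+PX_0+t$, with $t$ sampled from $e^{-Q_\gamma t}dt$. Fix a bump function $\rho_0\in C_c^\infty(\D)$ of mass one, and weight both laws by $e^{Q_\gamma(\cdot,\rho_0)}$. On each side, the logarithm of the length becomes an independent sample from Lebesgue measure. By Girsanov's theorem, the statement is therefore equivalent to
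\begin{equation}\label{eq-uniform}
\operatorname{Law}(Y_\gamma)=C_\gamma\, e^{Q_\gamma(Y,\rho_0)}\,\mathsf U_\gamma(dY).
\end{equation}
Here $Y_\gamma$ is $h+PX_0+Q_\gamma\mathcal G\rho_0$ normalized to unit length, and $\mathcal G$ is the covariance of $h+PX_0$.

Sample a root and write $Y=m^*\wh Y$, with $\wh Y$ the three-point embedding. Under the left side of~\eqref{eq-uniform}, $(\wh Y,m)$ converges in law as $\gamma\uparrow2$. Under $\mathsf U_\gamma$, its law is the product of a convergent probability measure with Haar measure. Test~\eqref{eq-uniform} against bounded continuous functions on whose support $m$ and $(Y,\rho_0)$ are bounded. This shows that $C_\gamma$ has a limit in $(0,\infty)$ and that~\eqref{eq-uniform} holds for $\gamma=2$. Undoing the weighting gives the first claim. The second follows because $m$ depends only on $X$ and the root.
\end{proof}

\subsection{Conformal loop ensembles and level lines}

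We use the following known facts, for $\kappa\in(8/3,4]$. Let $\ell(z)$ be the loop surrounding $z$.

\begin{enumerate}[(F1)]
\item CLE$_\kappa$ consists of the outer boundaries of the outermost clusters of a Brownian loop soup, whose intensity increases continuously with $\kappa$. Only finitely many loops exceed any given diameter~\cite{SW}. The gasket locally has upper Minkowski dimension less than $2$. The law of $T=\log\operatorname{CR}(z,\D)-\log\operatorname{CR}(z,U_{\ell(z)})$, where CR is conformal radius, is continuous in $\kappa$. For $\kappa=4$ it is the law of the exit time of Brownian motion from $[-\pi,\pi]$~\cite{SSW}.

\item The loops are traced by an exploration process. If it is stopped in the middle of a loop, the rest of that loop is a chordal SLE$_\kappa$ in the unexplored domain~\cite{trees,SW}. So each loop is covered, except for one point, by countably many chordal SLE$_\kappa$ curves. Since SLE$_4$~\cite{KMS} and single points are conformally removable, so are CLE$_4$ loops.

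\item Given $\ell=\ell(z)$, the other loops are obtained from a loop soup in $\D\setminus\ol U_\ell$ conditioned on the positive probability event that no cluster surrounds $\ell$~\cite{KW,SWW}. Their conditional law is thus a conformally invariant function of this annulus.

\item If $\alpha,\beta>0$ and $\alpha+\beta\ge\pi$, a zero-boundary GFF $\Psi$ has a unique thin local set $\mathbb A_{-\alpha,\beta}$ connected to $\bdy\D$ whose harmonic function takes values (\emph{labels}) in $\{-\alpha,\beta\}$. It is a function of $\Psi$. The set $\mathbb A_{-\pi,\pi}$ is the gasket of a CLE$_4$ $\Gamma$, with labels $\pi\sigma_\ell$ for i.i.d.\ uniform signs $\sigma_\ell$~\cite[Proposition 2 and Section 4]{ASW}.

\item Fix $s\in(0,\pi)$. For $x,y\in\bdy\D$, let $\eta_{x,y}$ be the level line of $\Psi$ from $x$ to $y$ with values $-s$ on its left and $\pi-s$ on its right. Until it first hits a fixed closed Jordan domain $C\subset\D$, it is determined by the field on any neighborhood of $\D\setminus\operatorname{int}C$. By absolute continuity and uniqueness of level lines, this rule a.s.\ commutes with each deterministic conformal map between two such neighborhoods which preserves $\bdy\D$~\cite{SS,WW,ALS}.

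\item The curve $\eta_{x,y}$ stays in the gasket of $\Gamma$ and is a conformally covariant function of the signed loops. Attach to it each loop that it hits, on the side given by the loop's sign. The resulting exploration is Markovian: at a stopping time when a loop is completed, the rest of the curve and the signed loops in the remaining domain are a conformal image of a copy of the original pair~\cite[Proposition 5.3]{MSW17}; see also~\cite[Section 1]{Leh}.

\item The set $\mathbb A_{-s,\pi-s}$ is the closed union of the $\eta_{x,y}$ over any countable dense set of endpoints. Any two of its complementary components are joined by a finite chain in which consecutive components share a boundary arc and have different labels~\cite[Section 3 and Theorem 4.1]{AS}.
\end{enumerate}

We also need an elementary fact, which applies to a GFF plus a continuous function.

\begin{lem}\label{lem-thin}
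A distribution which is locally in the H\"older--Besov space $C^{-\delta}$ for all $\delta>0$ is determined by its restriction to the complement of any closed set which locally has upper Minkowski dimension less than $2$.
\end{lem}
\begin{proof}
Cut a test function off smoothly outside the $\ep$-neighborhood of the set. For some $d<2$, the result has $B^\delta_{1,1}$ norm $O(\ep^{2-d-\delta})$. Taking $\delta<2-d$ shows that its pairing with the distribution tends to $0$.
\end{proof}

\section{A family of welding couplings}\label{sec-family}

In Section~\ref{sec-critical} we prove the welding property for a critical disk with an independent CLE$_4$. In Section~\ref{sec-reflect} we construct level couplings whose heights depend only on the conformal structure outside any given loop. We combine the two in Section~\ref{sec-family-proof}.

\subsection{The critical case}\label{sec-critical}

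For a loop $\ell$, let $\varphi_\ell:\D\setminus\ol U_\ell\to\{r_\ell<|z|<1\}$ be the conformal map with $\varphi_\ell(1)=1$, and set
\[
x_\ell=\varphi_\ell^{-1}(r_\ell),\qquad \mathfrak m_\ell=\big(r_\ell,\varphi_\ell(e^{2\pi i/3}),\varphi_\ell(e^{4\pi i/3})\big).
\]
For $\gamma\in(\sqrt{8/3},2]$, let $\Phi_\gamma$ be the three-point embedding of a unit length $\gamma$-LQG disk, and let $\Gamma_\gamma$ be an independent CLE$_{\gamma^2}$. For $\ell\in\Gamma_\gamma$, let $O^\gamma_\ell=(\mathfrak m_\ell,(\varphi_\ell^{-1})^*\Phi_\gamma)$. Let $I^\gamma_\ell$ be the surface $(U_\ell,\Phi_\gamma,x_\ell)$, normalized to unit boundary length. For $\gamma=2$ this makes sense by~\cite[Theorem 1.1]{AGcrit}.

\begin{prop}\label{prop-critical}
For $\gamma\in(\sqrt{8/3},2]$ and measurable $G\geq0$,
\begin{equation}\label{eq-critical}
\E\sum_{\ell\in\Gamma_\gamma}G(O_\ell^\gamma,I_\ell^\gamma)=\E\sum_{\ell\in\Gamma_\gamma}G(O_\ell^\gamma,I'),
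\end{equation}
where $I'$ is an independent singly marked $\gamma$-LQG disk of unit boundary length.
\end{prop}
\begin{proof}
\step{Step 1: the subcritical case.}
For $\gamma<2$, weight the disk by its area, sample a point from the area measure, and cut along the loop surrounding that point. By~\cite[Section 5]{ACSW}, this exhibits the surface as the uniform conformal welding of an annulus and an area-weighted marked disk, which are independent given the length of the loop. Divide by the area of the inner disk and forget the point. This gives~\eqref{eq-critical} with a root sampled from the length measure on $\ell$ and recorded on both sides. The normalized length from that root to $x_\ell$ is determined by the outer surface. Moving the root of $I'$ by a fixed length preserves its law, so~\eqref{eq-critical} follows.

\step{Step 2: convergence of the loops.}
Construct all the $\Gamma_\gamma$ from one increasing family of loop soups. Let $\ell\in\Gamma_2$, let $z_\ell$ be the first point of a fixed dense sequence lying in $U=U_\ell$, and let $\ell_\gamma\in\Gamma_\gamma$ be the loop surrounding $z_\ell$. Its interior $U_\gamma$ increases with $\gamma$ and is contained in $U$. By (F1), $\bigcup_{\gamma<2}U_\gamma$ has the same conformal radius as $U$, so it equals $U$.

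The Brownian loops touching $\ell$ have the same trace as a Poisson process of excursions in $U$~\cite[Theorem 1]{QW}. Only finitely many exceed a given diameter, so the points where they touch $\ell$ are dense in $\ell$. For $\gamma$ near $2$, any given one of these Brownian loops is present in the soup and meets $U_\gamma$, and hence lies in $\ol U_\gamma$. So its touching points lie on $\ell_\gamma$.

Identify $\ol U$ with $\ol\D$ by a homeomorphism. Given $\ep>0$, choose $\gamma_0$ and an $\ep$-dense finite subset $\{p_i\}$ of $\ell$ which lies on $\ell_{\gamma_0}$. Join $z_\ell$ to the $p_i$ by paths in $U_{\gamma_0}$ which meet only at $z_\ell$. For $r$ close to $1$, these paths and $\ol{B_r(0)}$ cut $\D$ into regions of diameter $O(\ep)$. For $\gamma$ near $2$, $U_\gamma$ contains the paths and the ball. The arc of $\ell_\gamma$ between consecutive $p_i$ then lies in the closure of one region, and so does every other loop of $\Gamma_\gamma$ in $\ol U$.

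Thus $\ell_\gamma\to\ell$ uniformly modulo parametrization, and the other loops of $\Gamma_\gamma$ in $\ol U$ become uniformly small. By Rad\'o's theorem, the uniformizing maps of both sides converge uniformly up to the boundary. In particular $\mathfrak m_{\ell_\gamma}\to\mathfrak m_\ell$ and $x_{\ell_\gamma}\to x_\ell$.

\step{Step 3: a cutoff.}
Let $\chi\ge0$ be a continuous function of $\mathfrak m_\ell$, with compact support in the set where $r_\ell\in(0,1)$ and the three marked points are distinct. There is a $\delta>0$ such that $\chi(\mathfrak m_\ell)=0$ whenever $\operatorname{diam}\ell\le\delta$. Indeed, if loops shrink to a point of $\ol\D$, then one of the three closed boundary arcs avoids that point. The extremal distance from this arc to the loop tends to $\infty$, and it is a continuous function of $\mathfrak m_\ell$.

The number of loops of $\Gamma_\gamma$ with diameter greater than $\delta$ has an exponential tail, uniformly in $\gamma$. To see this, note that each $z\in\ol\D$ has positive probability of lying outside all the filled CLE$_4$ loops of diameter greater than $\delta$. So $z$ has a neighborhood which meets a cluster of diameter greater than $\delta$ with probability at most $p<1$, for every $\gamma\le2$. By the BK inequality~\cite{vdB}, it meets $n$ such clusters with probability at most $p^n$. Finitely many of these neighborhoods cover $\ol\D$.

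\step{Step 4: passing to the limit.}
Along a sequence $\gamma\uparrow2$, couple the fields so that they and their normalized area measures converge a.s. Let $Y_\ell$ be the embedding of $(U_\ell,\Phi_\gamma,z_\ell,x_\ell)$ in $(\D,0,1)$, and let $\wh Y_\ell$ be the three-point embedding of $I_\ell^\gamma$. Then
\begin{equation}\label{eq-reembed}
\wh Y_\ell=m_\ell^*Y_\ell-t_\ell
\end{equation}
for a M\"obius map $m_\ell$ fixing $1$ and a real number $t_\ell$. Let $\mathsf M_\gamma$ be the law of $(O^\gamma_\ell,Y_\ell,\wh Y_\ell,m_\ell,t_\ell)$ under the finite measure $\E\sum_\ell\chi(\mathfrak m_\ell)\delta_\ell$. By Steps 2 and 3, the marginal of $(O^\gamma,Y)$ converges weakly to its critical counterpart, with fields converging locally as distributions. By Step 1, $\wh Y$ is a $\gamma$-LQG disk independent of $O^\gamma$.

We claim that $(m,t)$ is tight. The critical area measure charges every open set. So, outside an event of small mass, $Y$ gives at least a fixed fraction $\theta$ of its area to $B_{1/2}(0)$, and $\wh Y$ gives more than a fraction $1-\theta$ of its area to a fixed compact set $K\subset\D$. Then $m(K)$ meets $B_{1/2}(0)$, which confines $m$ to a compact set. Tightness of $t$ follows from~\eqref{eq-reembed}.

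In a subsequential limit of $\mathsf M_\gamma$, the relation~\eqref{eq-reembed} still holds, and $\wh Y$ is a unit length critical disk independent of $O^2$. Hence $(\D,\wh Y,1)$ is an embedding of $I^2$. This proves~\eqref{eq-critical} at $\gamma=2$ with the factor $\chi(\mathfrak m_\ell)$ inserted on both sides. Now let $\chi\uparrow1$.
\end{proof}

\subsection{Reflected level couplings}\label{sec-reflect}

Let $(\Psi,\Gamma,\sigma)$ be as in (F4), and put $\Psi^0=\Psi$. For $s\in(0,\pi)$, let $A=\mathbb A_{-s,\pi-s}$. Write $\Psi=v+\sum_V\Psi_V$, where $v$ is the label function and, given $(A,v)$, the $\Psi_V$ are independent zero-boundary GFFs in the components $V$ of $\D\setminus A$. Define
\[
\Psi^s=v+\sum_{V:\,v=\pi-s}\Psi_V-\sum_{V:\,v=-s}\Psi_V .
\]
Given $(A,v)$, this field has the same law as $\Psi$. So $\Psi^s$ is a zero-boundary GFF, and by uniqueness its two-valued set is again $A$, with the same labels. We can therefore recover $\Psi$, and hence $\Gamma$, from $\Psi^s$. The rule for doing so commutes with conformal and anticonformal automorphisms of $\D$.

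By (F6) and (F7), $A$ lies in the gasket and $(A,v)$ is a function of $(\Gamma,\sigma)$. Hence $(\Psi^s,\Gamma)$ is a conformally invariant level coupling, with heights
\begin{equation}\label{eq-heights}
c_\ell=\begin{cases}\pi\sigma_\ell,& v=\pi-s\text{ on }U_\ell,\\ -2s-\pi\sigma_\ell,& v=-s\text{ on }U_\ell.\end{cases}
\end{equation}

\begin{lem}\label{lem-outer}
Fix $s\in[0,\pi)$ and $z\in\D$, and let $\ell=\ell(z)$. Consider $c_\ell$ together with the images under $\varphi_\ell$ of $\Gamma\setminus\{\ell\}$ and of $\Psi^s|_{\D\setminus\ol U_\ell}$. Their joint conditional law given $\ell$ is a function of $r_\ell$, and this function does not depend on $z$.
\end{lem}
\begin{proof}
Let $\mathcal D$ consist of $r_\ell$, the sign $\sigma_\ell$, and the images under $\varphi_\ell$ of the other signed loops and of $\Psi|_{\D\setminus\ol U_\ell}$. By (F3) and Lemma~\ref{lem-thin}, the conditional law of $\mathcal D$ given $\ell$ depends only on $r_\ell$. This settles the case $s=0$. For $s>0$, it suffices to show that $\varphi_\ell(A)$ and its labels are given by a function of $\mathcal D$ which does not depend on $z$.

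Take a second copy $(\Psi',\ell')$, with $\ell'$ surrounding a point $z'$, which has the same $\mathcal D$ and is conditionally independent of the first given $\mathcal D$. Let $F=\varphi_{\ell'}^{-1}\circ\varphi_\ell$. We must show that $F$ carries $A$ to $A'$ and preserves labels. Note that given $(\ell,\ell')$, the map $F$ is deterministic and the law of $\mathcal D$ is the same as given $\ell$.

\step{Step 1: absolute continuity.}
Let $C\subset\D$ be a closed Jordan domain with $\ol U_\ell$ in its interior, and let $N=\D\setminus C$. We claim that the law of $\Psi|_N$ given $\ell$ is absolutely continuous with respect to its unconditional law.

Treat $\ell$ as fixed, and obtain a loop soup in the annulus by deleting from a soup in $\D$ the Brownian loops which meet $\ol U_\ell$. The union of $N$ and the annulus clusters which meet $N$ lies at positive distance from $\ell$. With positive conditional probability, no deleted loop meets this union. In that case the two soups have the same clusters meeting $N$, and every other cluster has its filling in $C$. So the filled outermost clusters which meet $N$ agree. The field on $N$ is obtained from these by sampling signs and independent GFFs, so the claim follows from (F3).

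\step{Step 2: level lines.}
Let $x,y$ be independent uniform points of $\bdy\D$. Given both copies, the law of $(F(x),F(y))$ is equivalent to Lebesgue measure. So statements which hold a.s.\ for fixed endpoints apply to both $\eta=\eta_{x,y}$ and $\eta'=\eta'_{F(x),F(y)}$.

Apply (F5) and Step 1 to domains $C$ from a fixed countable family which decrease to $\ol U_\ell$. We find that $F(\eta)$ and $\eta'$ agree until they hit $\ell'$, and agree entirely if they never hit it. Suppose they do hit it. When the explorations in (F6) complete $\ell$ and $\ell'$, the map $F$ identifies the two remaining domains, their tips and targets, and their signed loops. By (F6), the remainders of the curves are the same function of these data. Hence $F(\eta)=\eta'$.

Using an i.i.d.\ sequence of endpoints, (F7) gives $F(A)=A'$. A component along the left of an excursion of $\eta$ from $\bdy\D$ has label $-s$, and the same holds for $\eta'$. By (F7), one label determines all the others.
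\end{proof}

\subsection{Proof of Theorem~\ref{thm-family}}\label{sec-family-proof}

Let $\Phi=a\Phi_2+b\Psi^s$, with $\Phi_2$ independent of $(\Psi^s,\Gamma)$. Since $(\Psi^s,\Gamma)$ is conformally invariant, the law of the loop-decorated surface does not depend on the embedding of $\Phi_2$. By Lemma~\ref{lem-uniform}, the three-point embedding is a product embedding. We use it in Steps 1--3.

\step{Step 1: the welding property.}
The critical length measure $\nu^2_\ell$ on $\ell$ can be computed from the field on either side of $\ell$ (\cite[Theorem 1.2]{HP}; see~\cite[Section 2.5.3]{AG}). So it is determined by $O_\ell^2$, as are the boundary values on $\bdy\D$. We have $\nu_\ell=e^{bc_\ell/a}\nu_\ell^2$, and in $U_\ell$,
\[
\Phi-a\log L_\ell=a\big(\Phi_2-\log\nu^2_\ell(\ell)\big)+b(\Psi^s-c_\ell).
\]
Thus $I_{\ell,x_\ell}$ is obtained as in~\eqref{eq-disk} from $I_\ell^2$ and the GFF $\Psi^s|_{U_\ell}-c_\ell$. Given $\ell$, this GFF is independent of $\Phi_2$ and of the data in Lemma~\ref{lem-outer}. The surface $O_{\ell,x_\ell}$ is a function of $O^2_\ell$ and these data, whose conditional law given $(\Phi_2,\ell)$ depends only on $O_\ell^2$. Proposition~\ref{prop-critical} now gives~\eqref{eq-welding} with the root $x_\ell$. Moving the root by an independent uniform fraction of $L_\ell$ gives~\eqref{eq-welding} itself.

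\step{Step 2: conditional independence.}
The critical lengths tend to zero~\cite[Theorem 1.2]{AGcrit} and the heights are bounded. So we can rank the loops by decreasing $L_\ell$, breaking ties at random. The surface $O_{\ell,x}$ determines all the lengths and all the other inner surfaces. Include in $G$ the indicator that $\ell$ has rank $j$. Then~\eqref{eq-welding} says that the $j$th normalized surface is a unit length disk, independent of the lengths and of the other surfaces. As $j$ is arbitrary, this is the conditional independence in Theorem~\ref{thm-AG}.

\step{Step 3: mutual singularity.}
For $s>0$ both labels occur a.s. By~\eqref{eq-heights}, the set of heights modulo $2\pi$ is therefore a.s.\ $\{\pi,\pi-2s\}$. This set determines $s\in[0,\pi)$. By Theorem~\ref{thm-structure}, it is computed from the three-point embedding by a rule which does not depend on $s$.

\step{Step 4: non-triviality.}
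We now take the standard embedding of $\Phi_2$, as in~\cite{AG}. Suppose that $\Gamma$ is independent of $\Phi$. For a bounded centered random variable $G(\Gamma)$ and a test function $\phi$,
\[
0=\E\big[e^{ita(\Phi_2,\phi)}\big]\,\E\big[G(\Gamma)e^{itb(\Psi^s,\phi)}\big].
\]
The first factor is non-zero for small $t$, and the second is entire in $t$, so the second vanishes identically. Thus $\Gamma$ is independent of $\Psi^s$. This is impossible, since $\Gamma$ is a non-constant function of $\Psi^s$.

Suppose next that $\Gamma$ is a function of $\Phi$. Work in the strip, and let $\phi$ be smooth, compactly supported, and odd under reflection in the midline. Adding $b\phi$ changes only the lateral part of $\Phi_2$. So the map $(\Phi_2,\Psi^s)\mapsto(\Phi_2+b\phi,\Psi^s-a\phi)$ preserves null sets, and it fixes $\Phi$. Hence $\Gamma$, as a function of $\Psi^s$, is invariant under a dense set of odd Cameron--Martin shifts. It is therefore a function of the even part of $\Psi^s$. Then $\Gamma$ is a.s.\ equal to its own mirror image, which is false for CLE$_4$. \qed

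\section{Welding forces $\kappa=4$}\label{sec-kappa}

We will weld two independent disks into the same hole. For $\kappa<4$ this gives a H\"older comparison between their length measures at the root. The next lemma shows that critical length measures fluctuate too much for such a comparison to hold.

\begin{lem}\label{lem-bessel}
Let $M(t)$ be the length of $[t,\infty)\times\{0\}$ in the standard embedding of the critical disk. As $t\to\infty$, $-(2t)^{-1/2}\log M(t)$ converges in law to $\zeta:=\inf_{u\ge1}R_u$, whose law has full support in $(0,\infty)$.
\end{lem}
\begin{proof}
Up to a random factor which does not depend on $t$, we have $M(t)=\int_t^\infty e^{-\sqrt2R_u}\nu^\dagger(du)$, where $\nu^\dagger$ is the length measure of the lateral part. The measure $\nu^\dagger$ is stationary and independent of $R$. The mass $\nu^\dagger([0,1])$ is a.s.\ positive and has a finite moment of some positive order.

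Let $J_t=\min_{u\ge t}R_u$, attained at the time $u_t$. By scaling, $J_t/\sqrt t$ has the law of $\zeta$. For $\ep\in(0,1)$,
\[
e^{-\sqrt2\max_{[u_t,u_t+1]}R}\,\nu^\dagger([u_t,u_t+1])\le M(t)\le e^{-(1-\ep)\sqrt2J_t}\int_0^\infty e^{-\ep\sqrt2R_u}\,\nu^\dagger(du).
\]
The integral on the right is a.s.\ finite, since $R_u\ge u^{1/3}$ eventually and $\nu^\dagger([n,n+1])$ grows at most polynomially. On the left, the law of the second factor does not depend on $t$. By scaling and continuity, the maximum is $J_t+o(\sqrt t)$ in probability. Let $\ep\to0$. Finally, $\zeta$ has full support since it is uniform on $[0,R_1]$ given $R_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-kappa}]
Suppose $\kappa<4$. For a pair $(O,I)$, embed $O$ in a round annulus and $I$ in $\D$. Let $w$ be the orientation-preserving homeomorphism from $\bdy\D$ to the inner circle which matches the roots and the normalized lengths. Call the pair \emph{good} if, as an arc $J$ with one endpoint at the root shrinks to the root,
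\begin{equation}\label{eq-good}
\beta\le\liminf\frac{\log|w(J)|}{\log|J|}\le\limsup\frac{\log|w(J)|}{\log|J|}\le\frac1\beta .
\end{equation}
Here $|\cdot|$ is Euclidean length. The condition does not depend on the embeddings.

We claim that for a suitable $\beta=\beta(\kappa)>0$, a.s.\ $(O_{\ell,x},I_{\ell,x})$ is good for every $\ell$ and $\nu_\ell$-a.e.\ $x$. For such a pair, $w$ is the conformal welding homeomorphism of $\ell$. By~\eqref{eq-welding} the measure $\nu_\ell$ has no atoms, so by (F2) the loop agrees near $x$ with a chordal SLE$_\kappa$. By~\cite[Theorem 5.2]{RS} and Schwarz reflection, the uniformizing maps onto the two sides of $\ell$ are $\alpha$-H\"older near the preimages of $x$, for some $\alpha=\alpha(\kappa)>0$. By the Beurling estimate, an arc of $\ell$ of diameter $d$ has harmonic measure $O(d^{1/2})$ from either side. This gives~\eqref{eq-good} with $\beta=\alpha/2$.

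Apply~\eqref{eq-welding} to the indicator of the pairs which are not good. It follows that there is at least one $O$ for which $(O,I')$ is a.s.\ good. Take two independent disks, with functions $M$ and $M'$ as in Lemma~\ref{lem-bessel}, and compare each of them with this $O$. The ray $[t,\infty)\times\{0\}$ corresponds to an arc of $\bdy\D$ of length comparable to $e^{-t}$. So with $\theta=\beta^2/2$, a.s.
\[
M(t)\le M'(\theta t)\qquad\text{for all sufficiently large }t .
\]
However, Lemma~\ref{lem-bessel} shows that $\mathbb P[M(t)>M'(\theta t)]\to\mathbb P[\zeta<\sqrt\theta\,\zeta']>0$, where $\zeta'$ is an independent copy of $\zeta$. This is a contradiction.
\end{proof}

\section{The structure of welding couplings}\label{sec-structure}

A conformally invariant welding coupling can be modified in two ways with a known Radon--Nikodym derivative. We can add a harmonic function to $\Phi$, and we can reparametrize the boundary of an inner disk and weld it back in. We will show that a commutator of these operations fixes $\Gamma$ and acts on $\Phi$ as a Gaussian shift. There are enough such shifts to reconstruct $\Phi_2$.

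We say that a measurable bijection $R$ of a measure space $(\Omega,\mu)$ has \textbf{cost} $\mathcal E$ if
\[
\int (G\circ R)\,e^{-\mathcal E}\,d\mu=\int G\,d\mu\qquad\text{for all measurable }G\ge0 .
\]
Then $R^{-1}$ has cost $-\mathcal E\circ R^{-1}$, and a composition $R_2\circ R_1$ has cost $\mathcal E_1+\mathcal E_2\circ R_1$.

\subsection{Reparametrizing the boundary}

For a smooth function $Z$ on $\bdy\D$, let $S(Z)=\frac12\|PZ\|_\nabla^2+2\ol Z$. For smooth $u$, the difference $S(Z+u)-S(Z)$ makes sense for every distribution $Z$. By the Cameron--Martin theorem, it is the cost of $Z\mapsto Z+u$ under $\Lambda$.

Let $\mathcal A$ be the set of smooth diffeomorphisms of $\ol\D$ which are conformal near $\bdy\D$. For $\psi\in\mathcal A$, set
\[
\psi\cdot Z=Z\circ\psi^{-1}+2\log|(\psi^{-1})'|,\qquad D_\psi(Z)=S(\psi\cdot Z)-S(Z).
\]
For $\Lambda$-a.e.\ $Z$, we have $\nu_{\psi\cdot Z}=\psi_*\nu_Z$~\cite[Section 3]{FS}. If $p$ and $q$ are harmonic in an annular region, let
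\[
W(p,q)=\frac1{2\pi}\oint(p\,\bdy_nq-q\,\bdy_np)\,|dz|,
\]
where the contour winds once around the annulus and $n$ points outward. This quantity is conformally invariant and does not depend on the contour. It vanishes if $p$ and $q$ are both harmonic inside the contour.

\begin{lem}\label{lem-diff}
Let $\psi\in\mathcal A$.
\begin{enumerate}[(i)]
\item $D_\psi$ extends continuously to distributions. The map $Z\mapsto\psi\cdot Z$ has cost $D_\psi+\mathrm{const}$ under both $\Lambda$ and $\Lambda_1$.
\item If $q$ is continuous on $\ol\D$ and $q\circ\psi^{-1}$ is harmonic in $\D$, then
\[
\frac d{dt}\Big|_{t=0}D_\psi(Z+tq)=W(PZ-2\log|\psi'|,\,q).
\]
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) is known~\cite{BJ,FS}, and we recall the reason. By the Douglas formula,
\[
\|P(Z\circ\psi^{-1})\|_\nabla^2-\|PZ\|_\nabla^2=\frac1{4\pi^2}\iint|Z(x)-Z(y)|^2\left(\frac{|\psi'(x)\psi'(y)|}{|\psi(x)-\psi(y)|^2}-\frac1{|x-y|^2}\right)|dx||dy|,
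\]
and the kernel in parentheses is smooth. So $D_\psi$ is a continuous quadratic polynomial on distributions. Modulo constants, $Z\mapsto\psi\cdot Z$ is an invertible linear map followed by a smooth shift, and the linear map changes the Cameron--Martin form by a trace class form. On the additive constant, the map acts by a translation. The Gaussian change of variables formula gives the cost under $\Lambda$. The cost under $\Lambda_1$ is the same, because the map preserves total length and $D_\psi$ is unchanged by adding constants.

For (ii), by continuity we may assume that $Z$ and $q$ are smooth up to the boundary. Put $B(Z,q)=\frac1{2\pi}\oint_{\bdy\D}(Z\bdy_nq+2q)|dz|$. The derivative in question is $B(\psi\cdot Z,q\circ\psi^{-1})-B(Z,Pq)$. Since $\psi$ preserves the circle, $|\psi'|=1+\bdy_n\log|\psi'|$ on $\bdy\D$. Changing variables therefore gives
\[
B(\psi\cdot Z,q\circ\psi^{-1})=\frac1{2\pi}\oint\big((Z-2\log|\psi'|)\bdy_nq+2q|\psi'|\big)|dz|=B(Z,q)-2W(\log|\psi'|,q).
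\]
Finally, $B(Z,q)-B(Z,Pq)=W(PZ,q-Pq)=W(PZ,q)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-structure}}

Write $\Phi=h+aPX$, and let $\mathbb P_0$ be the law of $(h,\Gamma)$.

\step{Step 1: embedding at a loop.}
Scale the surface to have boundary length sampled from $L^{-3}dL$. Sample $\ell$ from counting measure on $\Gamma$, and a conformal map $f:\D\to U=U_\ell$ from Haar measure. Re-embed the surface so that $f(0)=0$ and $f'(0)>0$. Haar measure is $|f'(0)|^{-2}\,d^2f(0)\,d\arg f'(0)$, both for maps onto $U$ and for maps onto $\D$, and a.e.\ point is surrounded by exactly one loop. By Lemma~\ref{lem-uniform} and conformal invariance, the resulting law is a multiple of
\[
\mathbf P=f'(0)^{-2}\,\Lambda(dX)\,\mathbb P_0(dh,d\Gamma),
\]
where now $\ell=\ell(0)$ and $f$ is the normalized Riemann map of $U$. Let $x$ be sampled from $\nu_\ell/L_\ell$, and put $O=O_{\ell,x}$.

By~\eqref{eq-welding} and Lemma~\ref{lem-uniform}, we can write $f^*\Phi=h^{\rm in}+aPZ$, and the law of
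\begin{equation}\label{eq-factor}
\big(O,\ h^{\rm in},\ (Z-\log L_\ell,f^{-1}(x))\big)
\end{equation}
is a product of three measures. The second is the law of a zero-boundary GFF, and the third is $\Lambda_1(dZ_1)\nu_{Z_1}(dy)$. In particular $h|_U$ has a harmonic part $H$, and
\begin{equation}\label{eq-Z}
PZ=(PX+H/a)\circ f+2\log|f'| .
\end{equation}

The first and third entries of~\eqref{eq-factor} determine $\Gamma$, $X$, and the field outside $\ell$. Indeed, suppose that a second configuration has the same entries. The conformal identifications of the outsides and of the insides agree on $\ell$, since both match the roots and the lengths. By removability they form a M\"obius map, and by our normalization it is the identity. Consequently, the full triple determines $(X,\Gamma,\Phi|_{\D\setminus\ell})$. We define our maps on these restricted configurations. By Lemma~\ref{lem-thin}, a statement about adding a continuous function to $\Phi|_{\D\setminus\ell}$ lifts to the same statement for $\Phi$.

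It follows from the product form that $h^{\rm in}$ is a GFF independent of $\Gamma$, $X$, $Z$ and the outer field. So for $e\in C_c^\infty(U)$ depending measurably on $\Gamma$,
\begin{equation}\label{eq-inner}
h\mapsto h+te\quad\text{has cost}\quad t(h,e)_\nabla+\tfrac12t^2\|e\|_\nabla^2 .
\end{equation}

\step{Step 2: two operations.}
For a smooth function $u$ on $\bdy\D$ depending measurably on $\Gamma$, let $T_u$ add $u$ to $X$ and $aPu$ to $\Phi$. Its cost under $\mathbf P$ is $S(X+u)-S(X)$.

Next fix $\psi\in\mathcal A$. Let $F:\ol\D\to\ol\D$ be the quasiconformal map whose Beltrami coefficient is that of $\psi\circ f^{-1}$ in $U$ and is zero elsewhere. Then $F\in\mathcal A$, and $F$ is conformal off a compact subset of $U$. The map $\wt f=F\circ f\circ\psi^{-1}$ is conformal, and we normalize $F$ so that $\wt f(0)=0$ and $\wt f'(0)>0$.

Let $R_\psi$ replace $\Gamma$ by $F(\Gamma)$, replace $X$ by $F\cdot X$, and replace the outer field by $(F^{-1})^*\Phi$. Inside $F(\ell)$, it inserts the field whose pullback by $\wt f$ is $h^{\rm in}+aP(\psi\cdot Z)$. This is a bijection, with inverse $R_{\psi^{-1}}$. Since $\nu_{\psi\cdot Z}=\psi_*\nu_Z$, it fixes the first two entries of~\eqref{eq-factor} and acts by $\psi$ on the third. By Step 1 and Lemma~\ref{lem-diff}(i), its cost is $D_\psi(Z)+\mathrm{const}$.

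\step{Step 3: the commutator.}
Let $g$ be a harmonic polynomial, and set
\[
u=g\circ F,\qquad\rho=-\tfrac1{2\pi}\Delta u .
\]
Then $\rho\in C_c^\infty(U)$. Also $\int\rho=0$, because $u$ and $g$ have the same flux through $\bdy\D$. Let $k$ be the continuous function which equals $u-Pu$ outside $U$ and is harmonic in $U$. In terms of Dirichlet Green's operators, $k=G_\D\rho-G_U\rho\in H_0^1(\D)$. Therefore
\begin{equation}\label{eq-k}
(p,k)_\nabla=(p,\rho)\qquad\text{for every }p\in H_0^1(\D)\text{ which is harmonic in }U.
\end{equation}
Note that $u$, $\rho$ and $k$ depend only on $\ell$, $\psi$ and $g$.

The map $R_\psi^{-1}T_{tg}R_\psi$ fixes $\Gamma$ and $h^{\rm in}$. It adds $tu$ to $X$, adds $atu$ to the outer field, and adds $t\,u\circ f$ to $Z$. Hence $T_{-tu}R_\psi^{-1}T_{tg}R_\psi$ fixes $X$ and $\Gamma$, and adds $atk$ to $h$. Summing the four costs, we find that its cost is
\[
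\mathcal E(t)=\big[D_F(X+tu)-D_F(X)\big]-\big[D_\psi(Z+t\,u\circ f)-D_\psi(Z)\big].
\]

We differentiate using Lemma~\ref{lem-diff}(ii). The first bracket has derivative
\[
W(PX+tPu-2\log|F'|,\,u).
\]
Both arguments are harmonic off a compact subset of $U$, so we may move the contour to just inside $\ell$. For the second bracket, the chain rule gives
\[
\log|f'|-\log|\psi'|=\log|\wt f'|\circ\psi-\log|F'|\circ f
\]
near $\bdy\D$. Moreover, $W(\log|\wt f'|\circ\psi,u\circ f)=W(\log|\wt f'|,g\circ\wt f)=0$. By~\eqref{eq-Z} and conformal invariance of $W$, the second bracket therefore has derivative
\[
W\big(PX+H/a+t(Pu+k)-2\log|F'|,\,u\big).
\]
Subtracting and applying Green's formula, we get $\mathcal E'(t)=-W(H/a+tk,u)=(H/a+tk,\rho)$. By~\eqref{eq-k}, we conclude that
\begin{equation}\label{eq-shift}
h\mapsto h+atk\quad\text{has cost}\quad t\xi_k+\tfrac12t^2\|k\|_\nabla^2,\qquad\text{where }\xi_k:=(H,\rho)/a .
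\end{equation}

The maps in~\eqref{eq-inner} and~\eqref{eq-shift} fix $(X,\Gamma)$, and their costs do not involve $X$. So the same formulas hold under the conditional law $\mathbb P_0(dh\,|\,\Gamma)$. By conformal invariance, they also hold for the loop surrounding each point of a countable dense set, and hence for every loop.

\step{Step 4: there are enough shifts.}
We use a countable family of pairs $(\psi,g)$. The function $g$ is $\operatorname{Re}z^n$ or $\operatorname{Im}z^n$, $n\geq0$. Near $\bdy\D$, the map $\psi^{-1}$ is the flow at a rational time of a vector field $V(z)=iz\phi(z)$, where $\phi(z)$ is $(z^j+z^{-j})/2$ or $(z^j-z^{-j})/2i$. We claim that
\begin{equation}\label{eq-total}
\text{if $p$ is harmonic in $U$ and $(p,\rho)=0$ for all these pairs, then $p$ is constant.}
\end{equation}

The hypothesis says that $W(p\circ f\circ\psi^{-1},g\circ\wt f)=0$. By Runge's theorem, the functions $g\circ\wt f$ span a dense subspace of the harmonic functions on $\D$. So $p\circ f\circ\psi^{-1}$ extends harmonically from a collar of $\bdy\D$ to all of $\D$. Put $q=\bdy_z(p\circ f)$. Then $(q\circ\psi^{-1})(\psi^{-1})'$ has no negative Laurent coefficients. For small flow times, these coefficients can be computed on one fixed circle. Differentiating at time zero shows that $(qV)'$ has no negative Laurent coefficients. By complex linearity the same holds for $(z^{1-j}q)'$, for every $j$. Hence $q=0$, which proves~\eqref{eq-total}.

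\step{Step 5: constructing the two fields.}
Condition on $\Gamma$. Apply the Gram--Schmidt procedure in $H_0^1(\D)$ to the functions $k$ from all the loops and all the pairs in Step 4. Call the result $\{e_i\}$, and let $\{\xi_i\}$ be the corresponding linear combinations of the $\xi_k$. Each $e_i$ is harmonic inside every loop. Let $\{e_j'\}$ be an orthonormal basis of $\bigoplus_\ell H_0^1(U_\ell)$, with each $e_j'$ smooth and compactly supported in one $U_\ell$.

Together these two families form an orthonormal basis of $H_0^1(\D)$. Indeed, a function orthogonal to all of them is harmonic in each $U_\ell$. By~\eqref{eq-k} and~\eqref{eq-total} it is constant in each $U_\ell$, so its gradient vanishes a.e.

Let $\eta_j=(h,e_j')_\nabla$, let $\wh\eta_j$ be new independent standard Gaussians, and put $\xi_j'=a\eta_j+b\wh\eta_j$. Consider the maps
\[
h\mapsto h+ate_i\qquad\text{and}\qquad(h,\wh\eta_j)\mapsto(h+ate_j',\ \wh\eta_j+bt).
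\]
Each adds $t$ to one variable $\xi$ in the list $\{\xi_i\}\cup\{\xi'_j\}$ and fixes the others. By~\eqref{eq-inner}, \eqref{eq-k} and~\eqref{eq-shift}, its cost is $t\xi+t^2/2$. So if $G$ is bounded and invariant under all of these maps, then for any finite sum over the list,
\begin{equation}\label{eq-laplace}
\E\Big[G\exp\Big(-\sum_\xi t_\xi\xi-\tfrac12\sum_\xi t_\xi^2\Big)\,\Big|\,\Gamma\Big]=\E[G\,|\,\Gamma].
\end{equation}
Given $\Gamma$, the variables in the list are therefore i.i.d.\ standard Gaussians, independent of every invariant random variable. Define
\[
h_2=\sum_i\xi_ie_i+\sum_j\xi_j'e_j',\qquad\Psi=(h-ah_2)/b,\qquad\Phi_2=h_2+PX .
\]
The field $\Psi$ is invariant, so $h_2$ is a zero-boundary GFF independent of $(\Psi,\Gamma)$. Since $h=ah_2+b\Psi$ is a zero-boundary GFF, dividing characteristic functions shows that $\Psi$ is one too. All of these objects are independent of $X$. By Lemma~\ref{lem-uniform}, $\Phi_2$ is a critical disk independent of $(\Psi,\Gamma)$, and $\Phi=a\Phi_2+b\Psi$.

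\step{Step 6: the heights.}
Fix a loop $\ell$, and let $H_\ell$ be the harmonic part of $h|_{U_\ell}$. The field $H'=\sum_i\xi_ie_i$ is harmonic in $U_\ell$. For each $(k,\rho)$ associated with $\ell$, \eqref{eq-k} gives
\[
(H',\rho)=\sum_i\xi_i(e_i,k)_\nabla=\xi_k=(H_\ell,\rho)/a .
\]
For the middle equality, note that by~\eqref{eq-shift} any linear relation among the $k$ holds a.s.\ among the $\xi_k$. By~\eqref{eq-total},
\begin{equation}\label{eq-c}
c_\ell:=(H_\ell-aH')/b
\end{equation}
is constant in $U_\ell$. Since $h=H_\ell+\sum_j\eta_je_j'$ in $U_\ell$, we obtain
\[
\Psi=c_\ell+\sum_j(b\eta_j-a\wh\eta_j)e_j'\qquad\text{in }U_\ell .
\]
The heights are invariant under the shifts~\eqref{eq-inner}. Arguing as in~\eqref{eq-laplace}, the $\eta_j$ are i.i.d.\ standard Gaussians given $\Gamma$ and the heights. The same then holds for the variables $b\eta_j-a\wh\eta_j$. Thus $(\Psi,\Gamma)$ is a level coupling.

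Formula~\eqref{eq-c} expresses the heights in terms of $(h,\Gamma)$ without reference to $\mathbb P_0$. In any other representation of $(\Phi,\Gamma)$ as an induced coupling, let $h_2$ be the zero-boundary part of $\Phi_2$. Since each $\rho$ has total mass zero, $\xi_i=(h_2,e_i)_\nabla$. So $H'$ is the harmonic part of $h_2$ in each loop, and the heights are again given by~\eqref{eq-c}. \qed

\subsection{Proof of Corollary~\ref{cor-unique}}

By Theorem~\ref{thm-kappa} we have $\kappa=4$, so Theorem~\ref{thm-structure} applies. It is clear that (i) implies (ii) and (iii).

For the converses, fix $z\in\D$, let $c=c_{\ell(z)}$, and let $T$ be as in (F1). Let $\Psi_\ep(z)$ be the circle average, and put
\[
N_\ep=\exp\Big(\lambda\Psi_\ep(z)-\frac{\lambda^2}2\log\frac{\operatorname{CR}(z,\D)}\ep\Big),
\]
which has mean one. On the event that $\ol{B_\ep(z)}\subset U_{\ell(z)}$, its conditional mean given $\Gamma$ and the heights is $e^{\lambda c-\lambda^2T/2}$. By (F1) and the Koebe theorem, the complementary event has probability $O(\ep^{1/8})$. By the Cauchy--Schwarz inequality, it contributes $O(\ep^{1/16-\lambda^2/2})$ to $\E[N_\ep]$. Letting $\ep\to0$ gives
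\[
\E\big[e^{\lambda c-\lambda^2T/2}\big]=1\qquad\text{for }\lambda^2<1/8 .
\]

Expanding to second order shows that $\E[c^2]=\E[T]=\pi^2$, so (ii) implies $c=\pm\pi$. Under (iii), we get $\E[e^{\lambda c}]=1/\E[e^{-\lambda^2T/2}]=\cosh(\pi\lambda)$, and again $c=\pm\pi$. In either case, the gasket of $\Gamma$ is a local set of $\Psi$ which is connected to $\bdy\D$ and has labels $\pm\pi$. It is thin by (F1) and Lemma~\ref{lem-thin}. By (F4) it equals $\mathbb A_{-\pi,\pi}$, which gives (i). \qed

\section{Open problems}\label{sec-open}

The proof of Theorem~\ref{thm-kappa} uses the independence of an inner surface from the way its boundary length is attached to the outside. The conclusions of Theorem~\ref{thm-AG} say nothing about this.

\begin{prob}
For $\kappa\in(8/3,4)$, is there a coupling of the supercritical LQG disk with CLE$_\kappa$, necessarily not a welding coupling, in which the loops enclose conditionally independent supercritical disks?
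\end{prob}

Section~\ref{sec-family-proof} gives a partial converse to Theorem~\ref{thm-structure}. A conformally invariant level coupling of CLE$_4$ induces a welding coupling whenever it satisfies the conclusion of Lemma~\ref{lem-outer}.

\begin{prob}
Is this condition also necessary? Does the level coupling of~\cite{WW} satisfy it? Can one list all the level couplings of CLE$_4$?
\end{prob}

\end{document}
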